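\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{\,{\mathrm d}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\ind}[1]{{\mathbf 1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Sharp exponential bounds for weighted empirical processes with arbitrary weights and distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take independent observations with arbitrary distributions, and real weights whose squares sum to one. We show that the supremum of the weighted empirical process exceeds $\lambda$ with probability at most $Ce^{-2\lambda^2}$, where $C$ is absolute. The best constant at level $\lambda$ tends to $1$ as $\lambda\to\infty$. This determines the optimal exponent, the optimal power of $\lambda$ and the optimal asymptotic constant in the inequality of Marcus and Zinn. In dimension $d$ we obtain the same exponent and the optimal factor $\lambda^{2(d-1)}$.
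\end{abstract}

\section{Introduction}
Let $X_1,\ldots,X_n$ be independent random variables with distribution functions $F_1,\ldots,F_n$, and let $c_1,\ldots,c_n$ be real numbers with $\sum c_i^2=1$. The weighted empirical process
\begin{equation}\label{eq:Z}
 Z(t)=\sum_{i=1}^n c_i\big(\ind{X_i\le t}-F_i(t)\big)
\end{equation}
is a basic object in the theory of rank tests and regression residuals, see~\cite{koul,SW}. Weights of both signs and unequal distributions occur together, for instance, in local polynomial estimation of a conditional distribution function.

For a fixed $t$ Hoeffding's inequality~\cite{hoeffding} gives $\p(Z(t)>\lambda)\le e^{-2\lambda^2}$. The price of making this bound uniform in $t$ is
\[K(\lambda)=\sup\; e^{2\lambda^2}\,\p\Big(\sup_{t\in\R}Z(t)>\lambda\Big),\qquad\lambda>0,\]
where the outer supremum runs over all $n$, all weights and all distributions.

The case of equal weights is well understood. For identically distributed observations the price is bounded by the theorem of Dvoretzky, Kiefer and Wolfowitz~\cite{DKW}. Massart~\cite{massart} showed that it equals $1$ when $e^{-2\lambda^2}\le 1/2$, and Reeve~\cite{reeve} removed this restriction. Bretagnolle~\cite{bretagnolle} reduced unequal distributions to equal ones at the cost of a factor $e$, see also~\cite[Ch.\ 25]{SW}. These arguments use the equality of the weights.

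Less is known for general weights. The bound of Singh~\cite{singh} has a prefactor that grows with $n$. Marcus and Zinn~\cite{MZ} used symmetrization to prove
\[\p\Big(\sup_t|Z(t)|>\lambda\Big)\le(1+2\sqrt{2\pi}\,\lambda)\,e^{-\lambda^2/8}.\]
Concentration around the mean~\cite{mcdiarmid} improves the order to $e^{-2\lambda^2+O(\lambda)}$. To our knowledge $K(\lambda)\le e^{O(\lambda)}$ is the best available estimate, and it has remained open whether $K$ is bounded. We prove that
\[\sup_{\lambda>0}K(\lambda)<\infty\qquad\text{and}\qquad\lim_{\lambda\to\infty}K(\lambda)=1.\]

Several ingredients of the proof are classical. Localization near the points of maximal variance appears in~\cite{AB,talagrand}. The fact that Hoeffding's lemma improves for a biased coin is known from~\cite{KS}. The gain of a factor $1/\lambda$ by exponential tilting goes back to Cram\'er, see also~\cite{missing}. The main additional step is Lemma~\ref{lem:A}, which shows that $e^{4\lambda Z}$ is close to a martingale on every interval of length $O(1/\lambda)$ in the metric $(\sum c_i^2(F_i(t)-F_i(t'))^2)^{1/2}$. By monotonicity only a bounded number of such intervals matter.

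Section~\ref{sec:prelim} restates the problem in terms of chains in the unit cube, and Section~\ref{sec:maximal} collects maximal inequalities with non-sharp constants. The change of measure is studied in Section~\ref{sec:tilt}. It yields boundedness of $K$ in Section~\ref{sec:all} and the limit of $K$ in Section~\ref{sec:high}. Random vectors are treated in Section~\ref{sec:multi}, and Section~\ref{sec:remarks} discusses what is left open. The main results are Theorem~\ref{thm:bounded}, Theorem~\ref{thm:limit} and Theorem~\ref{thm:multi}.

\section{Preliminaries}\label{sec:prelim}
The letter $C$ denotes an absolute constant, and $C_d,C_b,C_R$ denote constants depending on the subscript only. Their values may change from line to line. Definition~\eqref{eq:Z} also applies to $X_i,t\in\R^d$ with the coordinatewise order. By right-continuity and monotone convergence it is enough to bound maxima over finite sets of $t$, uniformly in the set, and we always do so.

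It is convenient to use unnormalized weights $y_i\ne0$. Put
\[Y(t)=\sum_i y_i\big(\ind{X_i\le t}-F_i(t)\big),\qquad s^2=\sum_i y_i^2,\qquad\rho^2=\sum_i\min(y_i^2,y_i^4).\]
We compare $\p(\max Y>v)$ with $e^{s^2/8-v}$ for $v\in\R$. The original problem corresponds to
\begin{equation}\label{eq:scale}
 y_i=4\lambda c_i,\qquad s=4\lambda,\qquad v=4\lambda^2,\qquad e^{s^2/8-v}=e^{-2\lambda^2}.
\end{equation}

For $d=1$ we may write $\ind{X_i\le t}=\ind{U_i\le F_i(t)}$, where the $U_i$ are independent and uniform on $(0,1)$. Thus we study
\[Y(p)=\sum_i y_i\big(\ind{U_i\le p_i}-p_i\big)\]
with $p$ in a \emph{chain}, that is, a finite subset of $[0,1]^n$ that is totally ordered coordinatewise. Define
\[\|p\|^2=\sum_i y_i^2p_i^2,\qquad r(p)^2=\sum_i y_i^2(p_i-\tfrac12)^2,\qquad V(p)=\sum_i y_i^2p_i,\qquad M(p)=\e e^{Y(p)}.\]
Increments along a chain have nonnegative coordinates, and so
\begin{equation}\label{eq:super}
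 \|p''-p\|^2\ge\|p''-p'\|^2+\|p'-p\|^2\qquad\text{for }p\le p'\le p''.
\end{equation}

A \emph{path} is the polygonal line through the points of a chain, taken in increasing order. Given a chain on a path and $\eta>0$, move along the path and make a cut whenever the $\|\cdot\|$-distance from the previous cut (initially, from the starting point) reaches $\eta$. Add the cuts and the two ends of the path to the chain, which can only increase $\max Y$. The cuts divide the chain into subchains called \emph{cells}. The \emph{size} of a cell is $\|q-p\|$, where $p$ and $q$ are its least and greatest elements. Every cell has size $\eta$, except that the last may be smaller. If the ends of the path are at distance $L$, then by~\eqref{eq:super} there are at most $L^2/\eta^2+1$ cells.

\section{Maximal inequalities review}\label{sec:maximal}
Let $a\in\R^n$ have Euclidean norm $|a|$, let $x_1,\ldots,x_n\in\R^d$, and let $\varepsilon_i$ be independent symmetric signs. Then $\zeta=\max_t|\sum\varepsilon_ia_i\ind{x_i\le t}|$ satisfies
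\[\e\zeta\le C_d|a|,\qquad \e e^{\theta(\zeta-\e\zeta)}\le e^{\theta^2|a|^2/2},\quad\theta\in\R.\]
The first bound is Dudley's entropy bound for the Vapnik--Chervonenkis class of orthants, see~\cite[Cor.\ 2.2.8, Thm.\ 2.6.4]{VW}. The second is the bounded differences inequality~\cite{mcdiarmid}. Hence
\begin{equation}\label{eq:rad}
 \e\zeta^2\le C_d|a|^2,\qquad\e e^{2\zeta}\le C_de^{C_d|a|^2}.
\end{equation}
The next lemma is the usual symmetrization argument, as in~\cite{MZ}.

\begin{lemma}\label{lem:sym}
Let $\mu_1,\ldots,\mu_n$ be independent random signed measures on $\R^d$ with bounded total variations $G_1,\ldots,G_n$. Put $g_i(t)=\mu_i(-\infty,t]$ and $\Xi=\max_t|\sum(g_i(t)-\e g_i(t))|$. Then
\[\e\Xi^2\le C_d\sum_i\e G_i^2,\qquad\e e^{\Xi}\le C_d\prod_i\e e^{C_dG_i^2}.\]
\end{lemma}
\begin{proof}
For convex increasing $f$ on $[0,\infty)$, symmetrization gives
\[\e f(\Xi)\le\e f\Big(2\max_t\Big|\sum_i\varepsilon_ig_i(t)\Big|\Big).\]
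Given the measures, draw $x_i$ independently from $|\mu_i|/G_i$, and let $a_i=\pm G_i$ according to the sign of $\mu_i$ at $x_i$ (with $a_i=0$ if $G_i=0$). Then $g_i(t)$ is the conditional mean of $a_i\ind{x_i\le t}$. Jensen's inequality and~\eqref{eq:rad} finish the proof.
\end{proof}

Twice we shall condition on the observations that fall into small sets. For Borel sets $D_i\subset\R^d$ put
\[\pi_i=\p(X_i\in D_i),\qquad I=\{i:X_i\in D_i\},\qquad s_I^2=\sum_{i\in I}y_i^2,\]
and let $\G$ be generated by $I$ and $(X_i)_{i\in I}$. Given $\G$, the remaining observations are independent. Hence $Y-\e[Y|\G]$ is conditionally a weighted empirical process with weights $y_i$, $i\notin I$.

\begin{lemma}\label{lem:cond}
The variable $B=\max_t\e[Y(t)|\G]$ satisfies
\[\e e^{B-s_I^2/16}\le C_d\exp\Big(C_d\sum_i y_i^2\pi_i\Big).\]
\end{lemma}
\begin{proof}
Let $P_i$ be the law of $X_i$. Then $\e[Y(t)|\G]=\sum\mu_i(-\infty,t]$, where
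\[\mu_i=y_i(\delta_{X_i}-P_i)\ \text{ if }i\in I,\qquad\mu_i=y_i\big(P_i(\,\cdot\,|D_i^c)-P_i\big)\ \text{ if }i\notin I.\]
These measures are independent and centred. We treat small and large weights separately and multiply the resulting bounds.

For $|y_i|\le1$ we have $G_i^2\le4y_i^2(\ind{i\in I}+\pi_i)$, so that $\e e^{C_dG_i^2}\le e^{C_d'y_i^2\pi_i}$. Lemma~\ref{lem:sym} therefore handles the sum over these indices. For $|y_i|>1$ we use $\mu_i(-\infty,t]\le|y_i|(\ind{i\in I}+\pi_i)$ and $|y_i|-y_i^2/16\le4$. Such an index contributes a factor of at most $e^{|y_i|\pi_i}(1+e^4\pi_i)\le e^{Cy_i^2\pi_i}$.
\end{proof}

\section{Exponential tilting}\label{sec:tilt}
Until Section~\ref{sec:multi} we take $d=1$. For $x\in[0,1]$ write $x^{(z)}=xe^z/(1-x+xe^z)$. The function $z\mapsto\log(1-x+xe^z)-xz$ vanishes at $0$ together with its derivative, and its second derivative is $\frac14-(x^{(z)}-\frac12)^2$. Therefore
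\begin{equation}\label{eq:deficit}
 \frac{s^2}8-\log M(p)=\sum_i\int_0^{y_i}(y_i-z)\big(p_i^{(z)}-\tfrac12\big)^2\D z.
\end{equation}
In particular $M(p)\le e^{s^2/8}$, which is Hoeffding's lemma.

\begin{lemma}\label{lem:deficit}
There is an absolute constant $\kappa\in(0,1)$ such that
\[M(p)\le\exp\big(s^2/8-\kappa r(p)^2-\kappa\rho^2\big).\]
\end{lemma}
\begin{proof}
Consider one term of~\eqref{eq:deficit}, with $x=p_i$ and $y=y_i$. By symmetry and continuity we may assume $y>0$ and $0<x<1$. Put $\ell=\log(x/(1-x))$. Then $|\ell|\ge4|x-\frac12|$ and
\[\big(x^{(z)}-\tfrac12\big)^2=\tfrac14\tanh^2\frac{\ell+z}2\ge\frac{\min(1,(\ell+z)^2)}{20}.\]
The set of $z\in[0,y/2]$ with $|\ell+z|\ge y/8$ has length at least $y/4$. On this set $|\ell|\le5|\ell+z|$, and hence
\[\min(1,(\ell+z)^2)\ge\tfrac1{128}\big(\min(1,y^2)+(x-\tfrac12)^2\big).\]
Since $y-z\ge y/2$ there, we can take $\kappa=1/20480$.
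\end{proof}

Now fix a cell $p=p(0)\le\cdots\le p(N)=q$. Write $Y_k=Y(p(k))$, and let $\mathcal F_k$ be generated by the indicators $\ind{U_i\le p_i(j)}$ with $j\le k$. Let $\Q$ have density $e^{Y(q)}/M(q)$ with respect to $\p$. Under $\Q$ the $U_i$ are independent, and $U_i$ has density $e^{y_i}/m_i$ on $(0,q_i]$ and $1/m_i$ on $(q_i,1)$, where $m_i=1-q_i+q_ie^{y_i}$. Both values lie between $e^{-|y_i|}$ and $e^{|y_i|}$.

With the convention $0/0=0$ define
\begin{align*}
 \gamma_i(k)&=(e^{y_i}-1)\frac{q_i-p_i(k)}{1-p_i(k)},\\
 a_i(k)&=y_i(q_i-p_i(k))-\ind{U_i>p_i(k)}\log(1+\gamma_i(k)),
\end{align*}
and let $A=\max_k\sum_ia_i(k)$. Note that $a_i(N)=0$, so that $A\ge0$. Also $1+\gamma_i(k)$ lies between $1$ and $e^{y_i}$, so that
\begin{equation}\label{eq:crude}
 a_i(k)\le|y_i|.
\end{equation}
The conditional mean of $\exp(y_i\ind{U_i\le q_i})$ given $\mathcal F_k$ equals $e^{y_i}$ if $U_i\le p_i(k)$, and $1+\gamma_i(k)$ otherwise. Thus
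\[e^{Y_k}=\exp\Big(\sum_ia_i(k)\Big)\,\e[e^{Y(q)}|\mathcal F_k].\]
Consequently every stopping time $\tau$ with values in $\{0,\ldots,N,\infty\}$ satisfies
\begin{equation}\label{eq:stop}
 \e[e^{Y_\tau};\tau<\infty]\le M(q)\,\e_\Q[e^A;\tau<\infty].
\end{equation}

The next lemma bounds the logarithm of an exponential moment of $A$ linearly in $r(q)$ and $\rho$. This is what we need, because the gain in Lemma~\ref{lem:deficit} is quadratic.

\begin{lemma}\label{lem:A}
For $b\ge1$ put $A_b=\max_k\sum_{i:|y_i|\le b}a_i(k)\ge0$. If the cell has size at most $\eta\le1$, then
\[\e_\Q A_b\le C_b\sqrt\eta\,(1+r(q)+\rho),\qquad\e_\Q e^{5A_b}\le\exp\big(C_b(1+r(q)+\rho)\big).\]
\end{lemma}
\begin{proof}
All sums in this proof are over $i$ with $|y_i|\le b$. Write $\Delta_i=q_i-p_i$. Since $\sum y_i^2\Delta_i^2\le\eta^2$ and $\sum y_i^4\le b^2\rho^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
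 \sum y_i^2\Delta_i|q_i-\tfrac12|\le\eta\, r(q),\qquad\sum|y_i|^3\Delta_i\le\eta\, b\rho.
\end{equation}

We start with the means. We have $\Q(U_i>p_i(k))=(1-p_i(k))(1+\gamma_i(k))/m_i$, and $(1+\gamma)\log(1+\gamma)\ge\gamma$ for $\gamma>-1$. Therefore
\[\e_\Q a_i(k)\le(q_i-p_i(k))\,\frac{y_im_i-(e^{y_i}-1)}{m_i}.\]
The numerator differs from $y_i^2(q_i-\frac12)$ by at most $C_b|y_i|^3$. So~\eqref{eq:CS} yields
\begin{equation}\label{eq:mean}
 \max_k\sum\e_\Q a_i(k)\le C_b\,\eta\,(r(q)+\rho).
\end{equation}

Next consider the random parts $g_i(k)=\ind{U_i>p_i(k)}\log(1+\gamma_i(k))$. The ratio $(q_i-p_i(k))/(1-p_i(k))$ is nonincreasing in $k$. Hence $g_i$ has constant sign, and $|g_i|$ is nonincreasing with $g_i(N)=0$. It is thus the distribution function of a signed measure on $\{0,\ldots,N\}$ with total variation
\[G_i=2|g_i(0)|\le C_b|y_i|\frac{\Delta_i}{1-p_i}\ind{U_i>p_i}.\]
In particular $G_i\le C_b$ and $\e_\Q G_i^2\le C_by_i^2\Delta_i^2/(1-p_i)$. If $p_i\le3/4$, then $\Delta_i^2/(1-p_i)\le4\Delta_i^2$. Otherwise $q_i>3/4$, and $\Delta_i^2/(1-p_i)\le\Delta_i\le4\Delta_i|q_i-\frac12|$. By~\eqref{eq:CS},
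\[\sum\e_\Q G_i^2\le C_b\,\eta\,(1+r(q)).\]
Since $G_i\le C_b$, we also have $\e_\Q e^{CG_i^2}\le\exp(C_b\e_\Q G_i^2)$. Both claims now follow from~\eqref{eq:mean} and Lemma~\ref{lem:sym}, applied under $\Q$ to the functions $g_i$ and $5g_i$ respectively.
\end{proof}

\section{A bound for all levels}\label{sec:all}
\begin{theorem}\label{thm:bounded}
The function $K$ is bounded. More precisely, let $R\ge0$, and suppose that $r(p)^2+\rho^2\ge R^2$ at every point $p$ of some path. Then for every chain on this path and every $v\in\R$
\begin{equation}\label{eq:main}
 \p(\max Y>v)\le Ce^{-\kappa R^2/8}\,e^{s^2/8-v}.
\end{equation}
\end{theorem}
For equal weights the first statement is due to~\cite{DKW,bretagnolle}. It follows from~\eqref{eq:main} with $R=0$ and~\eqref{eq:scale}. The factor involving $R$ is needed in Section~\ref{sec:high}.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Divide the chain into cells with $\eta=1$, and put $b=2/\kappa$. Consider a cell with greatest element $q$. By~\eqref{eq:crude},
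\[A\le A_b+\sum_{i:|y_i|>b}|y_i|\le A_b+\kappa\rho^2/2.\]
Apply~\eqref{eq:stop} to the first $k$ with $Y_k>v$, and use Lemmas~\ref{lem:deficit} and~\ref{lem:A}. This gives
\begin{align*}
 \p(\max_kY_k>v)&\le e^{-v}M(q)\,\e_\Q e^A\\
 &\le e^{s^2/8-v}\exp\big(-\kappa r(q)^2-\kappa\rho^2/2+C(1+r(q)+\rho)\big)\\
 &\le Ce^{s^2/8-v}e^{-\kappa(r(q)^2+\rho^2)/4}\\
 &\le Ce^{s^2/8-v}e^{-\kappa R^2/8}e^{-\kappa r(q)^2/8}.
\end{align*}

Let $q^1\le q^2\le\cdots$ be the greatest elements of the cells. Leaving out the last one, we have $\|q^l-q^k\|^2\ge l-k$ for $l>k$ by~\eqref{eq:super}. Two points with $r\le j$ are at distance at most $2j$, so at most $4j^2+2$ of the $q^l$ satisfy $r(q^l)\le j$. It follows that
\[\sum_le^{-\kappa r(q^l)^2/8}\le\sum_{j\ge1}(4j^2+2)e^{-\kappa(j-1)^2/8}\le C.\]
Summing over the cells proves~\eqref{eq:main}.
\end{proof}

\section{High levels}\label{sec:high}
\begin{theorem}\label{thm:limit}
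It holds that $K(\lambda)\ge1$ for all $\lambda>0$, and $K(\lambda)\to1$ as $\lambda\to\infty$. Thus
\[\p\Big(\sup_tZ(t)>\lambda\Big)\le(1+o(1))e^{-2\lambda^2},\qquad\p\Big(\sup_t|Z(t)|>\lambda\Big)\le(2+o(1))e^{-2\lambda^2},\]
uniformly in $n$, in the weights and in the distributions.
\end{theorem}
The constants $1$ and $2$ are those of Massart~\cite{massart} for equal weights and identical distributions, and they cannot be lowered even in that case. No relation between $\lambda$ and $\max|c_i|$ is assumed, so the result does not follow from the Gaussian limit of $Z$.

We use the Berry--Esseen theorem in the following form, see~\cite[Ch.\ XVI]{feller}. Suppose that a sum of independent variables has variance $\sigma^2$, and that their absolute central third moments add up to $\beta$. Then its distribution function is within $C\beta/\sigma^3$ of the normal one with the same mean and variance.

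\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For equal weights and uniform observations, $\p(\sup Z>\lambda)\to e^{-2\lambda^2}$ as $n\to\infty$ by Smirnov's theorem. Hence $K\ge1$. The two-sided bound follows from the one-sided bound by changing the signs of the weights. By~\eqref{eq:scale} it remains to show that $\p(\max Y>v)\le(1+o(1))e^{s^2/8-v}$ as $s\to\infty$.

Fix $R\ge1$ and $\eta\in(0,1]$. In the rest of the proof $o(\cdot)$ refers to $s\to\infty$ with $R$ and $\eta$ fixed, uniformly in everything else.

\emph{Localization.}
Consider the path through the given chain. If $\rho\ge R$, or if $r>R$ on the whole path, then~\eqref{eq:main} applies. Otherwise let $p^-$ and $p^+$ be the first and last points of the path with $r\le R$. The parts of the path before $p^-$ and after $p^+$, when present, are covered by~\eqref{eq:main}. So at the cost of an additive term $Ce^{-\kappa R^2/8}e^{s^2/8-v}$ we may assume that $\rho\le R$ and that the path runs from $p^-$ to $p^+$.

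Each coordinate of a point on this path lies between the corresponding coordinates of $p^-$ and $p^+$. Hence $r\le2R$ on the path. Moreover $\|p^+-p^-\|\le2R$, and $\rho\le R$ implies
\begin{equation}\label{eq:moments}
 \max_i|y_i|\le R,\qquad\sum_iy_i^4\le R^4,\qquad\sum_i|y_i|^3\le R^2s.
\end{equation}
Divide the chain into at most $4R^2/\eta^2+1$ cells of size at most $\eta$. Fix one of them, keep the notation of Section~\ref{sec:tilt}, and put
\[Y^*=\max_kY_k,\qquad h=V(q)-V(p).\]
By the Cauchy--Schwarz inequality $h\le\eta s$.

\emph{From the tail to an exponential moment.}
We claim that
\begin{equation}\label{eq:step1}
 e^v\,\p(Y^*>v)\le\frac{2+o(1)}{\sqrt{2\pi}\,s}\,\e e^{Y^*}+o(1)e^{s^2/8}.
\end{equation}
Use the setting of Lemma~\ref{lem:cond} with $t\in\{0,\ldots,N\}$, $D_i=\{1,\ldots,N\}$, and $X_i$ the first $k$ such that $U_i\le p_i(k)$, or $N+1$ if there is none. Then $I=\{i:p_i<U_i\le q_i\}$ and $\sum y_i^2\pi_i=h\le s$. The indicators with $i\notin I$ are constant on the cell. Hence $Y^*=S+B$, where $S=Y_0-\e[Y_0|\G]$.

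Hoeffding's lemma gives $\e[e^S|\G]\le e^{(s^2-s_I^2)/8}$. By Markov's inequality and Lemma~\ref{lem:cond},
\[e^v\,\p(Y^*>v,\ s_I^2>s^{3/2})\le e^{s^2/8}\cdot Ce^{Cs-s^{3/2}/16}=o(1)e^{s^2/8}.\]

Now condition on $\G$ and suppose that $s_I^2\le s^{3/2}$. Let $\tilde\p$ be the conditional law tilted by $e^S$. Under $\tilde\p$ the indicators $\ind{U_i\le p_i}$, $i\notin I$, are independent with means
\[\tilde p_i=\frac{p_ie^{y_i}}{p_ie^{y_i}+1-q_i}.\]
These satisfy
\[|\tilde p_i-\tfrac12|\le C_R\big(|p_i-\tfrac12|+|q_i-\tfrac12|+|y_i|\big).\]
Indeed, this is trivial if $q_i-p_i>1/2$, and otherwise the denominator of $\tilde p_i$ is at least $e^{-R}/2$. By~\eqref{eq:moments} and $r\le2R$, the variance of $S$ under $\tilde\p$ is
\[\sum_{i\notin I}y_i^2\big(\tfrac14-(\tilde p_i-\tfrac12)^2\big)\ge\frac{s^2-s^{3/2}}4-C_R.\]
The absolute central third moments add up to at most $R^2s$. So for large $s$ the Berry--Esseen theorem gives, for all $u\in\R$ and $a>0$,
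\[\tilde\p(u<S\le u+a)\le\frac{2+o(1)}{\sqrt{2\pi}\,s}\,a+\frac{C_R}{s^2}.\]
Insert this into the identity
\[\p(S>u|\G)=e^{-u}\,\e[e^S|\G]\int_0^\infty e^{-a}\,\tilde\p(u<S\le u+a)\D a\]
with $u=v-B$, and take expectations. This proves~\eqref{eq:step1}.

\emph{The exponential moment.}
Let $J=\max_k(Y_k-Y_0)\ge0$, and let $\tau_a$ be the first $k$ with $Y_k-Y_0>a$. Then
\[e^{Y^*}=e^{Y_0}+\int_0^\infty e^{Y_0+a}\ind{J>a}\D a\le e^{Y_0}+\int_0^\infty e^{Y_{\tau_a}}\ind{\tau_a<\infty}\D a,\]
and~\eqref{eq:stop} shows that
\begin{equation}\label{eq:AJ}
 \e e^{Y^*}\le M(p)+M(q)\,\e_\Q[e^AJ].
\end{equation}
By~\eqref{eq:moments} we have $A=A_R$. Using $e^{2A}\le1+2Ae^{2A}$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:A}, we get
\[\e_\Q e^{2A}\le1+2(\e_\Q A)^{1/2}(\e_\Q e^{5A})^{1/2}\le1+C_R\eta^{1/4}.\]

To estimate $J$, note that
\[\e_\Q(Y_k-Y_0)=\sum_i(p_i(k)-p_i)\,\frac{y_i(1-q_i)(e^{y_i}-1)}{m_i}.\]
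The fraction differs from $y_i^2/2$ by at most $C_Ry_i^2(|q_i-\frac12|+|y_i|)$. By~\eqref{eq:CS} this mean is at most $h/2+C_R$. For the fluctuations apply Lemma~\ref{lem:sym} under $\Q$ to the measures $y_i\ind{i\in I}\delta_{X_i}$, for which $\sum\e_\Q G_i^2\le e^Rh$. We obtain
\[(\e_\Q J^2)^{1/2}\le h/2+C_R(1+\sqrt h)=h/2+o(s).\]
Apply the Cauchy--Schwarz inequality in~\eqref{eq:AJ} and substitute the result into~\eqref{eq:step1}. Since $M\le e^{s^2/8}$ and $h\le s$, we arrive at
\begin{equation}\label{eq:cell}
 e^{v-s^2/8}\,\p(Y^*>v)\le(1+C_R\eta^{1/4})\,\frac{e^{-s^2/8}M(q)}{\sqrt{2\pi}}\,\frac hs+o(1).
\end{equation}

\emph{Summation over the cells.}
Each integral in~\eqref{eq:deficit} is taken against a positive measure of mass $y_i^2/2$, whatever the sign of $y_i$. Hence the Cauchy--Schwarz inequality gives
\[\frac{s^2}8-\log M(q)\ge\frac2{s^2}\Big(\sum_i\int_0^{y_i}(y_i-z)\big(q_i^{(z)}-\tfrac12\big)\D z\Big)^2.\]
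We have $x^{(z)}=x+z/4-z(x-\frac12)^2+O(z^2)$ uniformly in $x\in[0,1]$. By~\eqref{eq:moments} and $r(q)\le2R$, the sum inside the square is within $C_R$ of $(V(q)-V_0)/2$, where
\[V_0=\frac{s^2}2-\frac1{12}\sum_iy_i^3\]
does not depend on the cell. Put $w(q)=(V(q)-V_0)/s$, and let $\varphi$ be the standard normal density. Since $\varphi$ is Lipschitz,
\[\frac{e^{-s^2/8}M(q)}{\sqrt{2\pi}}\le\varphi(w(q))+o(1),\qquad\frac hs=w(q)-w(p)\le\eta.\]
The sum of $\varphi(w(q))(w(q)-w(p))$ over the cells is a Riemann sum of mesh at most $\eta$. It does not exceed $1+\eta$, because $\varphi$ has integral $1$ and total variation less than $1$.

The number of cells is bounded for fixed $R$ and $\eta$. Summing~\eqref{eq:cell} and adding the cost of localization, we find that
\[\limsup_{\lambda\to\infty}K(\lambda)\le(1+C_R\eta^{1/4})(1+\eta)+Ce^{-\kappa R^2/8}.\]
Let first $\eta\downarrow0$ and then $R\to\infty$.
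\end{proof}

\section{Several dimensions}\label{sec:multi}
\begin{theorem}\label{thm:multi}
For independent random vectors $X_i\in\R^d$, real weights with $\sum c_i^2=1$, and $\lambda>0$,
\[\p\Big(\sup_{t\in\R^d}Z(t)>\lambda\Big)\le C_d(1+\lambda)^{2(d-1)}e^{-2\lambda^2}.\]
\end{theorem}
For equal weights and identical distributions, Adler and Brown~\cite{AB} proved a bound of this form for the Gaussian limit of $Z$, together with a matching lower bound. Their lower bound, applied to the uniform law on the cube, shows that the power $2(d-1)$ is optimal. In the same setting, finite-sample bounds with exponent $2$ and a polynomial factor are due to Talagrand~\cite{talagrand}. For equal weights and unequal distributions see Alexander~\cite{alexander}, where the exponent is $2-\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
By~\eqref{eq:scale} it suffices to prove that, for all $v\in\R$,
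\begin{equation}\label{eq:multi}
 \p(\max Y>v)\le C_d(1+s^2)^{d-1}e^{s^2/8-v}.
\end{equation}
Let $X_i^j$ be the $j$-th coordinate of $X_i$. For each $j<d$ the measure $\nu_j=\sum_iy_i^2\,\p(X_i^j\in\cdot\,)$ has mass $s^2$. Cut the line at the points $\inf\{x:\nu_j(-\infty,x]\ge k\}$ for integers $1\le k<s^2$. This gives at most $1+s^2$ intervals $[\alpha,\beta)$ with $\nu_j(\alpha,\beta)\le1$, where the first interval is read as $(-\infty,\beta)$.

Fix one such interval $[\alpha_j,\beta_j)$ for each $j<d$, and restrict $t$ to the column $\Pi=\prod_{j<d}[\alpha_j,\beta_j)\times\R$. Use Lemma~\ref{lem:cond} with every $D_i$ equal to
\[\{x\in\R^d:\ \alpha_j<x^j<\beta_j\text{ for some }j<d\}.\]
Then $\sum y_i^2\pi_i\le d-1$. For $i\notin I$ and $t\in\Pi$ we have
\[\ind{X_i\le t}=\ind{X_i^j\le\alpha_j\text{ for all }j<d}\,\ind{X_i^d\le t^d}.\]
The right side depends on $t$ only through $t^d$, and it is nondecreasing in $t^d$. So given $\G$, the process $Y-\e[Y|\G]$ on $\Pi$ is a one-dimensional weighted empirical process with weights $y_i$, $i\notin I$. Theorem~\ref{thm:bounded} with $R=0$ gives
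\[\p\Big(\max_\Pi Y>v\,\Big|\,\G\Big)\le C\exp\Big(\frac{s^2-s_I^2}8-v+B\Big).\]
By Lemma~\ref{lem:cond} the mean of the right side is at most $C_de^{s^2/8-v}$. There are at most $(1+s^2)^{d-1}$ columns, and~\eqref{eq:multi} follows.
\end{proof}

A convexity argument of the kind used in~\cite{bretagnolle} extends the bound to partial sums of random distribution functions.

\begin{cor}\label{cor:random}
Let $H_1,\ldots,H_n$ be independent random distribution functions on $\R^d$, and let $\sum c_i^2=1$. Then for $\lambda>0$
\[\p\Big(\max_{k\le n}\sup_t\sum_{i\le k}c_i\big(H_i(t)-\e H_i(t)\big)>\lambda\Big)\le C_d(1+\lambda)^{2(d-1)}e^{-2\lambda^2}.\]
\end{cor}
\begin{proof}
Given the $H_i$, draw $X_i$ from $H_i$ independently, and use the scaling~\eqref{eq:scale}. The $X_i$ are independent, and
\[\sum_{i\le k}y_i\big(H_i(t)-\e H_i(t)\big)=\e[Y(t)|H_1,\ldots,H_k].\]
If the left side exceeds $v$ for some $k$ and $t$, then the martingale
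\[\e[(\max Y-v+1)^+|H_1,\ldots,H_k],\qquad k\le n,\]
exceeds $1$. By Doob's inequality this has probability at most $\int_{v-1}^\infty\p(\max Y>u)\D u$. Now apply~\eqref{eq:multi}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
\subsection{Low levels}
The constants of Theorem~\ref{thm:limit} do not hold at all levels. Take $n=2$, $c_1=-c_2=1/\sqrt2$ and uniform observations. Then $\sup Z=1/\sqrt2$ with probability $1/2$, and $\sup|Z|=1/\sqrt2$ almost surely. Letting $\lambda\uparrow1/\sqrt2$ shows that $\sup_\lambda K(\lambda)\ge e/2>1$, and that a two-sided bound valid at all levels needs a constant of at least $e>2$. So Massart's inequality itself is false for general real weights.

\subsection{Remaining questions}
We have not determined $\sup_\lambda K(\lambda)$, and the constant produced by the proof of Theorem~\ref{thm:bounded} is too large for numerical use. We also do not decide whether $K(\lambda)=1$ for all sufficiently large $\lambda$, or whether the constant $1$ is valid at every level for nonnegative weights and identical distributions.

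\end{document}
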